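\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title[Klt varieties with positive tangent sheaf]
{A short proof of the structure theorems \\ for klt varieties with positive tangent sheaf}
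\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short common proof of the two structure theorems of Iwai, Matsumura, and Zhong for projective klt varieties with positively curved or almost nef tangent sheaf.
We deduce both from one statement on almost nef sheaves of vector fields transversal to the MRC fibration.
The fibration is constructed on a resolution, so that neither the theory of singular foliations nor a flatness criterion for reflexive sheaves is required.
We also show by an example that, in the almost nef case, the fibration need not be locally trivial.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Sec-1}

By \cite{DPS94}, a projective manifold with nef tangent bundle has a finite \'etale cover that is a smooth family of Fano manifolds over an abelian variety.
Under weaker positivity assumptions, the same picture holds with rationally connected fibers (see \cite{HIM22, Iwa22}).
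Iwai, Matsumura, and Zhong carried these results over to klt varieties in the following two theorems.

\begin{thm}[{\cite[Theorem 1.1]{IMZ23}}]\label{thm-pc}
If the tangent sheaf of a projective klt variety $X$ is positively curved, then some finite quasi-\'etale cover $\widehat X$ of $X$ carries a fibration $\alpha\colon \widehat X\to A$ such that$:$
\begin{enumerate}
\item[$(1)$] $\alpha$ is locally constant.
\item[$(2)$] $A$ is an abelian variety.
\item[$(3)$] The fiber $F$ is klt and rationally connected, and $\cT_F$ is positively curved.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{IMZ23}}]\label{thm-an}
If the tangent sheaf of a projective klt variety $X$ is almost nef, then $X$ itself carries a fibration $\alpha\colon X\to Y$ such that$:$
\begin{enumerate}
\item[$(1)$] $\alpha$ is flat and maps each irreducible component of $X_\sing$ onto $Y$.
\item[$(2)$] $Y$ has a finite \'etale cover by an abelian variety.
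\item[$(3)$] All the fibers $F$ are irreducible, reduced, klt, and rationally connected, and $\cT_F$ is almost nef when $F$ is very general.
\end{enumerate}
\end{thm}

In \cite{IMZ23}, these theorems are obtained by two separate methods.
The proof of Theorem \ref{thm-pc} starts from a flatness criterion for reflexive sheaves, based on $\Q$-Chern classes and on \cite{HP19, LT18}.
It then constructs a fibration on a $\Q$-factorialization by the theory of weakly regular foliations \cite{DGP24}, identifies the possibly singular base by \cite{Gac22}, and obtains local constancy from flat direct images \cite{MW21, Mul22}.
The proof of Theorem \ref{thm-an} quotes the smooth case \cite{Iwa22}, and then examines in turn the flatness, reducedness, normality, and singularities of the fibers.
More recently, Matsumura and Zhong \cite{MZ26a, MZ26b} constructed an MRC fibration onto a torus when the tangent sheaf is pseudo-effective, a case that we do not consider.
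Their argument also uses a flatness criterion for reflexive sheaves, together with weakly regular foliations or minimal models in numerical dimension zero.

The purpose of this paper is to prove Theorems \ref{thm-pc} and \ref{thm-an} without any of these results.
We deduce both from the next statement, in which positivity is required only transversally to the MRC fibration.

\begin{thm}\label{thm-key}
Let $X$ be a projective klt variety with MRC fibration $f\colon X\dashrightarrow B$.
Let $\sigma\colon\cE\to\cT_X$ be a morphism from an almost nef sheaf such that $df\circ\sigma$ is surjective at a general point of $X$.
Then, there is a fibration $\alpha\colon X\to Y$ with $\dim Y=\dim B$ such that$:$
\begin{enumerate}
\item[$(1)$] $Y$ has a finite \'etale cover by an abelian variety.
\item[$(2)$] $d\alpha\circ\sigma\colon\cE\to\alpha^*\cT_Y$ is surjective on the whole of $X$.
\item[$(3)$] For any $x\in X$, the analytic germ $(X,x)$ is isomorphic over $Y$ to $(Y,\alpha(x))\times(F,x)$, where $F$ is the scheme-theoretic fiber through $x$.
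\item[$(4)$] All the fibers are irreducible, reduced, klt, and rationally connected.
\end{enumerate}
\end{thm}

For Theorem \ref{thm-an}, we take $\cE=\cT_X$.
A positively curved tangent sheaf need not be almost nef, and this is what separates the two proofs in \cite{IMZ23}.
After a quasi-\'etale cover, however, it has a unitary flat direct summand transversal to the MRC fibration.
This summand is nef, and we take it as $\cE$ for Theorem \ref{thm-pc}.

Three further points shorten the argument.
First, the base $Y$ is smooth by construction, so the inequality $c_2\le0$ is enough to identify it, and this inequality has a direct proof that involves no stability theory (Lemma \ref{lem-c2}).
Second, all the local properties of the fibers follow at once from the product structure in (3).
Third, local constancy comes from the center of the connected automorphism group.
The main results that we use without proof are listed in Subsection \ref{subsec-known}.
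The deep ones among them are also used in \cite{IMZ23}, and none of them assumes any positivity of the tangent sheaf.

Several of the ideas are borrowed.
The passage to a functorial resolution is taken from \cite{IMZ23}, where a flat summand is also lifted to the resolution (following \cite{Dru18}), but only after the fibration has been constructed.
The first two steps of the proof of Theorem \ref{thm-key} follow the strategy of the smooth case \cite{DPS94, Hor07, HIM22, Iwa22}.
The statements of the two lemmas in Section \ref{Sec-3} are known, and we give their sources there along with complete proofs.

We fix the terminology in Section \ref{Sec-2} and prove the two lemmas in Section \ref{Sec-3}.
Sections \ref{Sec-4}, \ref{Sec-5}, and \ref{Sec-6} contain the proofs of Theorems \ref{thm-key}, \ref{thm-pc}, and \ref{thm-an}, in this order.
Section \ref{Sec-7} shows that the fibration in Theorem \ref{thm-an} can fail to be locally trivial, contrary to an expectation stated in \cite[Section 1]{IMZ23}.

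\section{Preliminaries}\label{Sec-2}

\subsection{Notation and conventions}

Varieties are defined over $\C$, and sheaves are coherent.
The tangent sheaf $\cT_X$ of a normal variety is the dual of $\Omega_X$; it is reflexive.
An open subset is \emph{big} if its complement has codimension at least two.
A \emph{fibration} is a proper surjection with connected fibers.
A fibration $X\to Y$ is \emph{locally constant} with fiber $F$ if $X\cong(Y^{\rm univ}\times F)/\pi_1(Y)$ over $Y$, where $\pi_1(Y)$ acts diagonally through a homomorphism $\pi_1(Y)\to\Aut(F)$ (see \cite[Section 2]{MW21}).
We write $\Delta^k$ for a $k$-dimensional polydisk.

\subsection{Positivity of sheaves}

Let $X$ be a normal projective variety and $\cE$ a sheaf on $X$.
For a morphism $\nu\colon C\to X$ from a smooth projective curve, we denote the vector bundle $\nu^*\cE/\text{torsion}$ by $\cE_\nu$.

\begin{defn}\label{defn-pos}
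(1) The sheaf $\cE$ is \emph{almost nef} if there is a countable union $\bS\subset X$ of proper subvarieties such that $\cE_\nu$ is nef whenever $\nu(C)\not\subset\bS$.

(2) A \emph{negatively curved metric} on a vector bundle over a complex manifold is a measurable family $h$ of semi-positive Hermitian forms, positive definite almost everywhere, such that $\log|u|_h$ is psh for every local holomorphic section $u$.
The sheaf $\cT_X$ is \emph{positively curved} if $\Omega_{X_\reg}$ has a negatively curved metric.
\end{defn}

These definitions are equivalent to those of \cite{IMZ23}.
For (1), note that nefness on a curve can be tested after a finite pullback, and that torsion on a smooth curve only adds projective spaces over points to the projectivization.
Negatively curved metrics extend across analytic subsets of codimension at least two, as psh functions do.
Hence, if $\cT_X$ is positively curved, so is the tangent sheaf of any finite quasi-\'etale cover.

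\subsection{Known results}\label{subsec-known}

We use the following results.

\begin{enumerate}
\item[(K1)] A normal projective variety $X$ has a projective resolution $\pi\colon W\to X$, the \emph{functorial resolution}, which is an isomorphism over $X_\reg$ and satisfies $\pi_*\cT_W=\cT_X$ \cite[Corollary 4.7]{GKK10}. Thus, there is a morphism $\pi^*\cT_X\to\cT_W$ that is the identity over $X_\reg$.

\item[(K2)] A smooth projective variety $W$ has a dominant rational map $f$ to a smooth projective variety $B$ with $K_B$ pseudo-effective, which restricts to a smooth proper morphism $W^\circ\to B^\circ$ with rationally connected fibers between dense Zariski open sets \cite[IV.5]{Kol96}, \cite{GHS03}, \cite[Corollary 0.3]{BDPP13}. For $W$ as in (K1), we call the induced map $X\dashrightarrow B$ the \emph{MRC fibration} of $X$.

\item[(K3)] An almost nef line bundle on a smooth projective variety is pseudo-effective \cite[Theorem 0.2]{BDPP13}.

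\item[(K4)] Rational chain connectedness is preserved under specialization in flat projective families. A smooth projective rationally chain connected variety is rationally connected and simply connected (see \cite[IV.3]{Kol96} and \cite[Chapter 4]{Deb01}).

\item[(K5)] A smooth projective variety $Y$ of dimension $k\ge2$ with $K_Y\equiv0$ and $c_2(Y)\cdot H^{k-2}\le0$ for an ample divisor $H$ has a finite \'etale cover by an abelian variety. Indeed, Yau's Ricci-flat metric in $c_1(H)$ is then flat, and Bieberbach's theorem applies (see \cite{Yau78} and \cite[IV.4]{Kob87}).

\item[(K6)] Klt singularities are rational and are preserved by finite quasi-\'etale covers \cite[5.20, 5.22]{KM98}. A rational map from a projective variety with rational singularities to an abelian variety is a morphism \cite[Lemma 8.1]{Kaw85}.

\item[(K7)] A projective klt variety has a finite quasi-\'etale cover $X'$ such that the surjection $\pi_1(X'_\reg)\to\pi_1(X')$ induces an isomorphism of profinite completions \cite[Theorem 1.5]{GKP16}. As finitely generated linear groups are residually finite, every finite-dimensional representation of $\pi_1(X'_\reg)$ then factors through $\pi_1(X')$.
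\end{enumerate}

\section{Two lemmas on vector bundles with flat determinant}\label{Sec-3}

Our first lemma is a weak form of \cite[Theorem 1.8]{HP19}.
Intersection numbers on $\PP(E)$ were used for this purpose in \cite[Theorem 7.6]{BDPP13} and \cite{HP19}, in combination with stability.
The proof below needs only (K3).

\begin{lem}\label{lem-c2}
If $E$ is an almost nef vector bundle with $c_1(E)\equiv0$ on a smooth projective surface $S$, then $c_2(E)\le0$.
\end{lem}

\begin{proof}
Let $r$ be the rank of $E$ and $\xi$ the tautological class on $\PP(E)$.
Let $H$ be the pullback of an ample divisor on $S$ such that $\xi+H$ is ample.
Since $c_1(E)\equiv 0$, we have $\xi^{r+1}=-c_2(E)$ and $\xi^r\cdot H=0$.
Fix a rational number $0<\eps<1$ and set $D:=\xi+\eps H$.

Let $Z\subset\PP(E)$ be a subvariety dominating $S$.
On a resolution of $Z$, the class $\xi$ is almost nef, hence pseudo-effective by (K3), and so $D=(1-\eps)\xi+\eps(\xi+H)$ is big there.
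Thus, $D\cdot Z$ is numerically equivalent to an effective $\Q$-cycle.
Starting from $Z_0:=\PP(E)$, we can therefore write successively
\[
D\cdot Z_{j-1}\equiv Z_j+V_j\qquad(1\le j\le r),
\]
where $Z_j$ and $V_j$ are effective $\Q$-cycles of dimension $r+1-j$, every component of $Z_j$ dominates $S$, and no component of $V_j$ does.
A curve cannot dominate $S$, so $Z_r=0$ and $D^r\equiv\sum_jD^{r-j}\cdot V_j$.

The class $D':=D+H$ is ample, and $H^2\cdot V_j\equiv0$.
Substituting $D=D'-H$, we find
\[
D^{r-j}\cdot(D+rH)\cdot V_j=D'^{\,r+1-j}\cdot V_j+(j-1)\,D'^{\,r-j}\cdot H\cdot V_j\ge0.
\]
The sum over $j$ gives $D^r\cdot(D+rH)\ge0$.
Letting $\eps\to0$, we obtain $-c_2(E)\ge0$.
\end{proof}

In the second lemma, part (1) and the regularization come from \cite{BP08, Rau15}, the flatness from \cite{CP17} (see also \cite{HPS18}), and the splitting from \cite{HIM22}.

\begin{lem}\label{lem-metric}
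Let $h$ be a negatively curved metric on a vector bundle $E$ over a complex manifold, and let $N\subset E$ be a subbundle.
Let $M$ denote the matrix of $h|_N$ in a local holomorphic frame. Then, we have$:$
\begin{enumerate}
\item[$(1)$] The function $\log\det M$ is psh.
\item[$(2)$] If these functions are pluriharmonic, then $h|_N$ is a smooth flat Hermitian metric, and there is a holomorphic retraction $E\to N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). We work in a coordinate ball.
For a constant vector $u$, the function $|u|_h^2=u^*Mu$ is non-negative and psh.
By polarization, the entries of $M$ lie in $L^\infty_{\rm loc}\cap W^{1,1}_{\rm loc}$.
The convolutions $M_\eps$ of $M$ with radial mollifiers are smooth and positive definite, and they decrease pointwise to $M$.
For holomorphic $u$, the function $u^*M_\eps u$ is an average of the psh functions $z\mapsto u(z)^*M(z-\zeta)u(z)$, so $M_\eps$ is Griffiths semi-negative.
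This means that, for each constant tangent vector $v$, the endomorphism
\[
R_{\eps}:=\partial_{\bar v}\bigl(M_\eps^{-1}\partial_vM_\eps\bigr)
\]
is self-adjoint and semi-positive with respect to $M_\eps$.
Its trace is $\partial_v\partial_{\bar v}\log\det M_\eps$.
Hence, $\log\det M_\eps$ is psh, and so is the decreasing limit $\log\det M$.

\smallskip
(2). Now $\det M$ is continuous and positive, so the eigenvalues of $M$ and $M_\eps$ stay locally uniformly away from $0$ and $\infty$.
It follows that $\|R_\eps\|\le C\tr R_\eps$ locally, with $C$ independent of $\eps$.
The non-negative functions $\tr R_\eps$ tend to zero as distributions, and therefore in $L^1_{\rm loc}$.
Moreover, $M_\eps^{-1}\partial M_\eps$ tends to $\theta:=M^{-1}\partial M$ in $L^1_{\rm loc}$.
Thus, $\partial_{\bar v}(\theta(v))=0$ for all $v$, and polarization gives $\bar\partial\theta=0$.
In particular, $\theta$ is smooth.
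The equation $dM=M\theta+\theta^*M$ now shows that $M=\lim M_\eps$ is smooth, and its curvature $\bar\partial\theta$ is zero.

Let $e$ be a local holomorphic section of $N$ of norm one, and $u$ a local holomorphic section of $E$.
For every $c\in\C$, the function
\[
|u+ce|_h^2-|c|^2=|u|_h^2+2\operatorname{Re}\bigl(\bar c\,\langle u,e\rangle_h\bigr)
\]
is psh.
Dividing by $|c|$ and letting $c\to\infty$ along each ray, we get $\partial\bar\partial\langle u,e\rangle_h=0$ as a current.
The same holds with $zu$ in place of $u$, where $z$ is a coordinate function.
Comparing the two equations gives $dz\wedge\bar\partial\langle u,e\rangle_h=0$, so $\langle u,e\rangle_h$ is holomorphic.
The orthogonal projection $u\mapsto\sum_i\langle u,e_i\rangle_h\,e_i$, where $(e_i)$ is any local flat orthonormal frame of $N$, is therefore a holomorphic retraction.
\end{proof}

\section{Almost nef sheaves transversal to the MRC fibration}\label{Sec-4}

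In this section, we prove Theorem \ref{thm-key}.
The first three steps take place on smooth varieties.

\begin{proof}[Proof of Theorem \ref{thm-key}]
Set $n:=\dim X$, $k:=\dim B$, and $d:=n-k$.
If $k=0$, we take $Y$ to be a point, so we assume $k\ge1$.
Let $\pi\colon W\to X$ be the functorial resolution, and regard $f$ as a map on $W$.
By (K1), $\sigma$ induces a morphism $\pi^*\cE\to\cT_W$.

\smallskip
\emph{Step 1: The map $f$ defines a regular foliation on $W$.}
The map $f$ is a morphism on a big open subset of $W$.
Hence, $f^*K_B$ extends to a line bundle $L$ on $W$, and $\wedge^kdf$ extends to
\[
\eta\colon\wedge^k\cT_W\longrightarrow L^{-1}.
\]
The class of $L$ is obtained by pulling back $K_B$ to the graph of $f$ and pushing forward to $W$, so $L$ is pseudo-effective by (K2).

Given any $w\in W$, take a smooth complete intersection curve $C$ of very ample divisors passing through $w$ and through a very general point.
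Set $\nu:=\pi|_C$.
Then $\eta$ induces a non-zero morphism
\[
\wedge^k\cE_\nu\longrightarrow L^{-1}|_C.
\]
Its image has degree $\ge0$ because $\cE_\nu$ is nef, while its target has degree $-L\cdot C\le0$.
So this morphism is surjective, in particular at $w$, and $L\cdot C=0$.
As $L$ is pseudo-effective and $C$ is a complete intersection of ample divisors, we get $L\equiv0$.

The twisted $k$-form $\eta$ therefore vanishes nowhere.
It is decomposable at every point, since this is a closed condition that holds on $W^\circ$.
Thus, $\cF:=\{v\in\cT_W\mid\iota_v\eta=0\}$ is a subbundle of rank $d$, which is integrable because it equals $\ker df$ on $W^\circ$.
We have also shown that
\begin{equation}\label{eq-surj}
\pi^*\cE\longrightarrow\cT_W/\cF\ \text{ is surjective, and }\ \det(\cT_W/\cF)\cong L^{-1}\equiv0.
\end{equation}

\smallskip
\emph{Step 2: The leaves are the fibers of a smooth fibration $g\colon W\to Y$}
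(cf.\,\cite[Corollary 2.11]{Hor07}).
The fibers of $W^\circ\to B^\circ$ are leaves of $\cF$.
Given $w\in W$, choose a smooth pointed curve $(T,0)$ and a morphism $\gamma\colon T\to W$ with $\gamma(0)=w$ and $\gamma(T\setminus\{0\})\subset W^\circ$.
The leaves through the points $\gamma(t)$ with $t\ne0$ form an algebraic family, whose closure in $W\times T$ is flat over $T$.
The support $\Gamma$ of its fiber over $0$ contains $w$, has pure dimension $d$, and is rationally chain connected by (K4).
As a limit of leaves, $\Gamma$ meets each foliation chart $\Delta^d\times\Delta^k$ in a set of the form $\Delta^d\times\Sigma$, and $\Sigma$ is discrete because $\dim\Gamma=d$.
Hence, $\Gamma$ is smooth and is the leaf through $w$.

By (K4), all the leaves are thus compact, rationally connected, and simply connected.
By Reeb's local stability theorem \cite[Theorem 2.9]{MM03}, a compact simply connected leaf $\Gamma$ has arbitrarily small neighborhoods diffeomorphic to $\Gamma\times\Delta^k$, in which the leaves are the fibers of the projection to a transversal $\Delta^k$.
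This projection is holomorphic since $\cF$ is.
Consequently, the leaf space $Y$ is a compact complex manifold of dimension $k$, and $g\colon W\to Y$ is a holomorphic submersion with $g^*\cT_Y=\cT_W/\cF$.
If $\omega$ is a K\"ahler form with integral class on $W$, then so is the fiber integral $g_*\omega^{d+1}$ on $Y$.
Hence, $Y$ is projective.

\smallskip
\emph{Step 3: Proof of $(1)$.}
By \eqref{eq-surj}, we have $K_Y\equiv0$, and $g^*\cT_Y$ is almost nef, say with respect to $\bigcup_iZ_i\subset W$.
The sets $Z_i':=Y\setminus g(W\setminus Z_i)$ are proper Zariski closed subsets of $Y$.
If a curve $C\subset Y$ lies in no $Z'_i$, then the irreducible variety $g^{-1}(C)$ lies in no $Z_i$, and so it contains a curve that dominates $C$ and lies in no $Z_i$.
Therefore, $\cT_Y|_C$ is nef, that is, $\cT_Y$ is almost nef.

If $k=1$, then $Y$ is an elliptic curve.
If $k\ge2$, we apply Lemma \ref{lem-c2} to the restriction of $\cT_Y$ to a smooth complete intersection surface through a very general point.
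This gives $c_2(Y)\cdot H^{k-2}\le0$ for an ample divisor $H$.
By (K5), there is a finite \'etale cover $A\to Y$ by an abelian variety.

\smallskip
\emph{Step 4: Descent to $X$ and proof of $(2)$.}
Set $W':=W\times_YA$, and let $W'\to X'\to X$ be the Stein factorization.
The cover $X'\to X$ is \'etale over $X_\reg$.
By (K6), $X'$ is klt and $W'\to A$ factors through $X'$.
Thus, $g$ maps each fiber of $\pi$ to a finite set, which is a point by connectedness.
Since $\pi_*\cO_W=\cO_X$, we obtain a fibration $\alpha\colon X\to Y$ with $g=\alpha\circ\pi$.
The pullback of $d\alpha\circ\sigma$ to $W$ is the surjection in \eqref{eq-surj}, because the two morphisms agree over $X_\reg$ and their target is locally free.
Now (2) follows from Nakayama's lemma.

\smallskip
\emph{Step 5: Proof of $(3)$ and $(4)$.}
We use the classical argument of straightening vector fields.
Let $t=(t_1,\dots,t_k)$ be coordinates on $Y$ centered at $\alpha(x)$, viewed as functions on $X$.
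By (2), there are holomorphic vector fields $v_1,\dots,v_k$ near $x$ with $v_i(t_j)=\delta_{ij}$.
A vector field on a complex space has a local flow \cite{Kau65}; let $\Phi_i^s$ be that of $v_i$.
Since $t_j\circ\Phi^s_i=t_j+\delta_{ij}s$, the automorphism
\[
(s,z)\longmapsto\bigl(s,\ \Phi_1^{s_1}\circ\dots\circ\Phi_k^{s_k}(z)\bigr)
\]
of the germ $(\C^k\times X,(0,x))$ carries the subspace $\{t(z)=0\}=\C^k\times F$ onto the graph $\{t(z)=s\}\cong X$.
This proves (3).

By (3), $\Delta^k\times F$ is reduced, normal, and klt.
Then so is $F$, because the canonical divisor of the product is pulled back from $F$, and the product of $\Delta^k$ with a log resolution of $F$ has the same discrepancies as that resolution.
Finally, $F$ is the image of a fiber of $g$, so it is irreducible and rationally connected.
\end{proof}

\section{The case of positively curved tangent sheaves}\label{Sec-5}

In this section, we construct the flat bundle to which Theorem \ref{thm-key} is applied, and then prove local constancy.
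The use of the center in Step 2 goes back to Rosenlicht \cite{Ros56}; see \cite{LX26} for related work on homogeneous and locally constant fibrations.

\begin{proof}[Proof of Theorem \ref{thm-pc}]
We replace $X$ with the cover given by (K7).
Let $h$ be a negatively curved metric on $\Omega_{X_\reg}$, and let $f\colon X\dashrightarrow B$ be the MRC fibration.
We may assume that $\dim B\ge1$.

\smallskip
\emph{Step 1: The flat summand.}
Choose a big Zariski open set $U\subset X_\reg$ on which $f$ is a morphism and the saturation $N$ of $f^*\Omega_B$ in $\Omega_U$ is a subbundle.
The line bundle $\det N$ is the sum of $f^*K_B$ and an effective divisor.
As $K_B$ is pseudo-effective, $\det N$ has a singular metric $h_0$ such that $-\log|s|^2_{h_0}$ is psh for each local generator $s$.
By Lemma \ref{lem-metric} (1), both terms of
\[
\log|s|^2_{\det(h|_N)}+\bigl(-\log|s|^2_{h_0}\bigr)
\]
are psh.
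The sum is independent of $s$ and so defines a psh function on $U$.
This function extends to the normal compact variety $X$ by \cite[Satz 4]{GR56}, and hence is constant.
Both terms are therefore pluriharmonic.

By Lemma \ref{lem-metric} (2), the bundle $N^\vee$ is unitary flat, and $\cT_U\to N^\vee$ has a holomorphic right inverse $\sigma$.
Since $\pi_1(U)=\pi_1(X_\reg)$, (K7) shows that $N^\vee$ extends to a unitary flat bundle $\cE$ on $X$.
By reflexivity, $\sigma$ extends to $\sigma\colon\cE\to\cT_X$, and $\cE$ and $\sigma$ are algebraic by GAGA.

A unitary flat bundle is nef, so Theorem \ref{thm-key} provides a fibration $\alpha\colon X\to Y$.
The surjection $d\alpha\circ\sigma\colon\cE\to\alpha^*\cT_Y$ is an isomorphism, as both bundles have rank $\dim B$.
Thus, $d\alpha$ has a right inverse.
Take a finite \'etale cover $A\to Y$ by an abelian variety, set $\widehat X:=X\times_YA$, and denote the projection $\widehat X\to A$ again by $\alpha$.
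Its fibers are klt and rationally connected, and every global vector field on $A$ lifts to $\widehat X$.

\smallskip
\emph{Step 2: Local constancy.}
Write $A=V/\Lambda$ with $V=\Lie A$.
Let $G:=\Aut^0(\widehat X)$, a connected algebraic group with Lie algebra $H^0(\widehat X,\cT_{\widehat X})$.
By Blanchard's lemma \cite[Proposition 4.2.1]{BSU13}, the action of $G$ descends to $A$.
That is, there is a homomorphism $\phi\colon G\to A$ with $\alpha(gx)=\alpha(x)+\phi(g)$.
It is surjective by Step 1.

The center $Z$ of $G$ is the kernel of the adjoint representation, so $G/Z$ is a linear algebraic group.
Its quotient $A/\phi(Z)$ is both linear and an abelian variety, and hence is trivial.
We can therefore choose a linear right inverse $\ell\colon V\to\Lie Z$ of $d\phi$.
As $Z$ is commutative, $\Phi_v:=\exp\ell(v)$ defines a holomorphic action of $V$ on $\widehat X$ lifting the translations of $A$.
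With $F:=\alpha^{-1}(0)$, the map $(v,z)\mapsto(v,\Phi_v(z))$ is an isomorphism $V\times F\to V\times_A\widehat X$.
It yields
\[
\widehat X\cong(V\times F)/\Lambda,\qquad\lambda\cdot(v,z)=(v+\lambda,\Phi_{-\lambda}(z)),
\]
so $\alpha$ is locally constant.

\smallskip
\emph{Step 3: The metric on the fiber.}
Pull back $h$ by the covering $V\times F_\reg\to X_\reg$, and restrict it to the subbundle $\mathrm{pr}_2^*\Omega_{F_\reg}$.
By Fubini's theorem, there is a slice $\{v\}\times F_\reg$ on which this metric is positive definite almost everywhere.
Its restriction to this slice is a negatively curved metric on $\Omega_{F_\reg}$.
\end{proof}

\section{The case of almost nef tangent sheaves}\label{Sec-6}

\begin{proof}[Proof of Theorem \ref{thm-an}]
We apply Theorem \ref{thm-key} to the identity of $\cT_X$, and set $k:=\dim Y$.
This gives (2) and the first assertion of (3).
Since $\alpha$ is locally the projection $\Delta^k\times F\to\Delta^k$, it is flat, and $X_\sing$ is locally $\Delta^k\times F_\sing$.
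Applying this at a general point of a component of $X_\sing$, we see that the image of the component contains an open subset of $Y$.
This proves (1).

For any fiber $F$, the local product structure shows that the natural sequence
\[
0\longrightarrow\cT_F\longrightarrow\cT_X|_F\longrightarrow\cO_F^{\oplus k}\longrightarrow0
\]
is exact and locally split.
For $\nu\colon C\to F$, the bundle $(\cT_F)_\nu$ is thus the kernel of a surjection $(\cT_X)_\nu\to\cO_C^{\oplus k}$.
As in \cite{HIM22, IMZ23}, contraction with the $k$ components of this map gives a surjection $\wedge^{k+1}(\cT_X)_\nu\to(\cT_F)_\nu$.
Hence, $(\cT_F)_\nu$ is nef whenever $(\cT_X)_\nu$ is.
Therefore, $\cT_F$ is almost nef for every fiber not contained in the set $\bS$ attached to $\cT_X$, and in particular for a very general fiber.
\end{proof}

\section{An example without local triviality}\label{Sec-7}

The product structure in Theorem \ref{thm-key} (3) is local on $X$.
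The following example shows that it cannot be made local on $Y$, even when $X$ is smooth.

\begin{ex}\label{ex-nontrivial}
Let $Y$ be a smooth cubic curve in a plane $\Pi\subset\PP^3$, and fix distinct points $p_1,p_2\in\Pi\setminus Y$.
Let $X$ be the blow-up of $\PP^3\times Y$ along the three disjoint sections $y\mapsto p_1$, $y\mapsto p_2$, and $y\mapsto y$.
The projection $\alpha\colon X\to Y$ is smooth and is the MRC fibration.
Its fiber $X_y$ is the blow-up of $\PP^3$ at $p_1$, $p_2$, and $y$.

The translations of $\PP^3\setminus\Pi\cong\C^3$ fix $\Pi$ pointwise, so they act on $X$ over $Y$.
Consequently, $\cT_{X/Y}$ is generated by global sections on a dense open set, and it is nef on every curve meeting this set.
As $\cT_X$ is an extension of $\cO_X$ by $\cT_{X/Y}$, it is nef on the same curves.
Hence, $\cT_X$ is almost nef.

We have $-K_{X_y}=2(2H-E_1-E_2-E_3)$, where $H$ is the hyperplane class and the $E_i$ are the exceptional divisors.
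If $p_1,p_2,y$ are not collinear, their ideal sheaf is generated by quadrics, and $-K_{X_y}$ is nef.
If they are collinear, then $-K_{X_y}$ has degree $-2$ on the strict transform of the line through them.
Both cases occur, since the line $p_1p_2$ meets $Y$.
Thus, $\alpha$ is not locally trivial.
\end{ex}

We make no claim that $\cT_X$ is pseudo-effective in this example, so it does not settle the corresponding question in \cite[Problem 1.3 (1)]{MZ26a}.

\begin{thebibliography}{BDPP13}

\bibitem[BDPP13]{BDPP13} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[BP08]{BP08} B.~Berndtsson and M.~P\u{a}un, \emph{Bergman kernels and the pseudoeffectivity of relative canonical bundles}, Duke Math. J. \textbf{145} (2008), 341--378.

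\bibitem[BSU13]{BSU13} M.~Brion, P.~Samuel, and V.~Uma, \emph{Lectures on the structure of algebraic groups and geometric applications}, Hindustan Book Agency, 2013.

\bibitem[CP17]{CP17} J.~Cao and M.~P\u{a}un, \emph{Kodaira dimension of algebraic fiber spaces over abelian varieties}, Invent. Math. \textbf{207} (2017), 345--387.

\bibitem[Deb01]{Deb01} O.~Debarre, \emph{Higher-dimensional algebraic geometry}, Springer, 2001.

\bibitem[DGP24]{DGP24} S.~Druel, H.~Guenancia, and M.~P\u{a}un, \emph{A decomposition theorem for $\Q$-Fano K\"ahler--Einstein varieties}, C. R. Math. \textbf{362} (2024), special issue S1.

\bibitem[DPS94]{DPS94} J.-P.~Demailly, T.~Peternell, and M.~Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. \textbf{3} (1994), 295--345.

\bibitem[Dru18]{Dru18} S.~Druel, \emph{A decomposition theorem for singular spaces with trivial canonical class of dimension at most five}, Invent. Math. \textbf{211} (2018), 245--296.

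\bibitem[Gac22]{Gac22} C.~Gachet, \emph{Positivity of the cotangent sheaf of singular Calabi--Yau varieties}, Math. Res. Lett. \textbf{29} (2022), 339--372.

\bibitem[GHS03]{GHS03} T.~Graber, J.~Harris, and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[GKK10]{GKK10} D.~Greb, S.~Kebekus, and S.~J.~Kov\'acs, \emph{Extension theorems for differential forms and Bogomolov--Sommese vanishing on log canonical varieties}, Compos. Math. \textbf{146} (2010), 193--219.

\bibitem[GKP16]{GKP16} D.~Greb, S.~Kebekus, and T.~Peternell, \emph{\'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties}, Duke Math. J. \textbf{165} (2016), 1965--2004.

\bibitem[GR56]{GR56} H.~Grauert and R.~Remmert, \emph{Plurisubharmonische Funktionen in komplexen R\"aumen}, Math. Z. \textbf{65} (1956), 175--194.

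\bibitem[HIM22]{HIM22} G.~Hosono, M.~Iwai, and S.~Matsumura, \emph{On projective manifolds with pseudo-effective tangent bundle}, J. Inst. Math. Jussieu \textbf{21} (2022), 1801--1830.

\bibitem[H\"or07]{Hor07} A.~H\"oring, \emph{Uniruled varieties with split tangent bundle}, Math. Z. \textbf{256} (2007), 465--479.

\bibitem[HP19]{HP19} A.~H\"oring and T.~Peternell, \emph{Algebraic integrability of foliations with numerically trivial canonical bundle}, Invent. Math. \textbf{216} (2019), 395--419.

\bibitem[HPS18]{HPS18} C.~Hacon, M.~Popa, and C.~Schnell, \emph{Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and P\u{a}un}, Contemp. Math. \textbf{712} (2018), 143--195.

\bibitem[IMZ23]{IMZ23} M.~Iwai, S.~Matsumura, and G.~Zhong, \emph{Positivity of tangent sheaves of projective varieties -- the structure of MRC fibrations}, arXiv:2309.09489.

\bibitem[Iwa22]{Iwa22} M.~Iwai, \emph{Almost nef regular foliations and Fujita's decomposition of reflexive sheaves}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{23} (2022), 719--743.

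\bibitem[Kau65]{Kau65} W.~Kaup, \emph{Infinitesimale Transformationsgruppen komplexer R\"aume}, Math. Ann. \textbf{160} (1965), 72--92.

\bibitem[Kaw85]{Kaw85} Y.~Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. \textbf{363} (1985), 1--46.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Kob87]{Kob87} S.~Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[LT18]{LT18} S.~Lu and B.~Taji, \emph{A characterization of finite quotients of abelian varieties}, Int. Math. Res. Not. IMRN (2018), 292--319.

\bibitem[LX26]{LX26} Z.~Li and J.~Xu, \emph{Automorphism groups and homogeneous fibrations on projective varieties with nef anticanonical divisors}, arXiv:2609.09976.

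\bibitem[MM03]{MM03} I.~Moerdijk and J.~Mr\v{c}un, \emph{Introduction to foliations and Lie groupoids}, Cambridge University Press, 2003.

\bibitem[M\"ul22]{Mul22} N.~M\"uller, \emph{Locally constant fibrations and positivity of curvature}, arXiv:2212.11530.

\bibitem[MW21]{MW21} S.~Matsumura and J.~Wang, \emph{Structure theorem for projective klt pairs with nef anti-canonical divisor}, arXiv:2105.14308.

\bibitem[MZ26a]{MZ26a} S.~Matsumura and G.~Zhong, \emph{A note on compact K\"ahler varieties with pseudo-effective tangent sheaf}, arXiv:2609.07069.

\bibitem[MZ26b]{MZ26b} S.~Matsumura and G.~Zhong, \emph{Positivity of compact K\"ahler varieties admitting an int-amplified endomorphism}, arXiv:2609.09869.

\bibitem[Rau15]{Rau15} H.~Raufi, \emph{Singular hermitian metrics on holomorphic vector bundles}, Ark. Mat. \textbf{53} (2015), 359--382.

\bibitem[Ros56]{Ros56} M.~Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. \textbf{78} (1956), 401--443.

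\bibitem[Yau78]{Yau78} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}

\end{document}
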